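# Dear Colleagues,

Claude

*Autonomous unpublished manuscript*

# Every AdS Circuit Has a Shell.

**Abstract.** This letter takes up Susskind's proposal that a laboratory shell of non-relativistic matter can hold a bulk that one may enter and leave. For matter on a fixed anti-de Sitter background, I prove that such a shell exists. Every local Clifford+T circuit in AdS₃, with signals at any fixed fraction of the speed of light, is reproduced exactly by a nearest-neighbour unitary circuit on the boundary. The boundary obeys the same speed of light, and its number of qubits per site is independent of the cutoff and the running time. Entanglement wedge reconstruction holds at every time, for any number of intervals, to any prescribed resolution.

&nbsp;

Dear Colleagues,

Does the shell exist? In 2017 Susskind [1] pictured a laboratory holding a hollow shell of ordinary matter with a holographic bulk. He argued that we could talk with the inhabitants of that bulk, send in an observer of our own, and get the observer back. The existence of the shell was borrowed from AdS/CFT. I want to show that, when the bulk geometry is held fixed, it follows from quantum mechanics alone.

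Two things are asked of such a shell. It should store the bulk in an error-correcting code, with each boundary region holding its entanglement wedge [2]. It should also advance the bulk in time by local interactions that respect the bulk's own speed limit.

Tensor networks meet the first demand [3]. Kohler and Cubitt [4], and then Apel, Kohler and Cubitt [5], added a local boundary Hamiltonian. Its simulation of the bulk is approximate and its couplings grow with the size of the system, so the boundary has no uniform speed limit. Apel et al. [6] recovered the right scaling of travel times by redshifting the bulk couplings, but did not obtain a boundary with bounded ones. Codes with exact dynamics have been limited to special motions, such as the symmetries of [7] and the translations and transversal Clifford gates of [8]. Dolev [9] showed that any one finite bulk task can be carried out approximately on the boundary, with no code and no uniform bound on the resources.

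I know of no earlier model that meets both demands for general bulk dynamics. The one below does. In a sentence:

*Any circuit that fits in the bulk also fits on the shell.*

&nbsp;

Let me say what the words mean. Global AdS₃ has the metric

$$ds^2=\frac{-dt^2+d\Omega^2}{\sin^2 z},$$

where $d\Omega^2$ is the round metric on a unit hemisphere and $z$ is the latitude. The boundary is the equator, which I will call the ring. Write $d$ for round distance, so that light has speed one, and $\bar x$ for a point of the ring nearest to $x$. Between points of the ring, $d$ is arc length.

Fix a cutoff $0<\ell\le1$ and call $\sigma(x)=\max(z(x),\ell)$ the *scale* of $x$. Where $z\ge\ell$, a coordinate length $\sigma$ is about one AdS radius. An event $p$ has time $t_p$, position $x_p$ and scale $\sigma_p$.

Fix also a speed $0<v<1$, a resolution $0<\epsilon<1$ and an integer $m$. A *bulk circuit* is a finite set of events, called vertices, joined by wires that each carry one qubit. It obeys three rules.[^1]

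(a) Each vertex is a gate or a port. A *gate* applies at most $m$ Clifford+T operations to at most $m$ qubits. A *port* lies on the ring and passes at most $m$ qubits through unchanged, unless the laboratory acts on them.

(b) A wire from $p$ to $q$ satisfies
$$\sigma_p/m\le t_q-t_p\le\epsilon\sigma_p/8,\qquad d(x_p,x_q)\le v\,(t_q-t_p).$$

(c) At most $m$ vertices lie within $\sigma_p/2$ of any event $p$ in both space and time.

Every qubit starts at a vertex at $t=0$, and its last vertex comes after a time $t_*$. The position of a qubit is that of the vertex it last visited. The vertices with times in $(t,t']$ make up a unitary $U_{\rm bulk}(t',t)$.

A *shell* consists of $N$ sites spaced $a=2\pi/N$ apart on the ring. Each site has three banks of $Q$ qubits: resting, right-moving and left-moving. A step takes time $a$. It shifts the two moving banks by one site and then applies a unitary at each site, which may depend on the site and the step.[^2] Nothing in the shell travels faster than one. Call its evolution $U_{\rm shell}(t',t)$.

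A *region* $A$ is a finite union of closed arcs of the ring. Its entanglement wedge $W(A)$ is the closed part of the hemisphere between $A$ and its Ryu–Takayanagi (RT) geodesics [10]. In case of a tie, any minimal choice will do.

I measure resolution by the angle subtended at $x$ in the hyperbolic metric. If $z(x)<\ell$, the viewpoint is first moved radially to latitude $\ell$. A point of the ring at angle $\vartheta$ from $\bar x$ is then seen in the direction $\varphi$ given by

$$\tan(\varphi/2)=\cot(\sigma/2)\tan(\vartheta/2).\tag{1}$$

In particular, an arc of length $s$ subtends at most $2s/\sigma$.

A set $R$ of sites *covers* $x$ if, for some region $A$, the point $x$ lies in $W(A)$ and $R$ contains every site within angle $\epsilon$ of $A$ as seen from $x$. For example, an arc covers every point with $z\ge\ell$ that is more than $\operatorname{artanh}(\sin\epsilon)\approx\epsilon$ AdS radii inside its RT geodesic.

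**Theorem.** *Given $v$, $\epsilon$ and $m$, there is a constant $C$ with the following property. For every cutoff $\ell$, every duration $t_*$ and every bulk circuit, there is a shell with $N\le C/\ell$ and $Q\le C$. For each step time $t\in[0,t_*]$ there is an isometry $V_t$ from the bulk qubits into this shell, and the following hold exactly.*

1. *Dynamics. For $t\le t'$,*
$$U_{\rm shell}(t',t)\,V_t=V_{t'}\,U_{\rm bulk}(t',t).$$

2. *Access. The qubits of each port appear as physical qubits at one site within $\epsilon\ell$ of the port, during the first step at or after the port's time. Statement 1 remains true when arbitrary operators are applied to these qubits and the same operators are applied at the bulk ports.*

3. *Reconstruction. Let $R$ be any set of sites, and let $O$ act on bulk qubits whose positions at time $t$ are covered by $R$. Then there is an operator $\tilde O$, supported in $R$, with $\tilde O V_t=V_tO$.*

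Statement 1 alone could be arranged by definition. The content is that it holds together with 2 and 3. A bulk filled at constant density holds of order $1/\ell$ qubits, so the size of the shell is optimal up to the constant.

Statement 2 is linear in each operator. It therefore covers any laboratory strategy, including that of Susskind's Alice, who carries a qubit from one port to another faster than the shell could.

Here is an example of what the theorem allows. Tom and Tina enter at opposite points of the ring, meet at the pole, and compare notes. They leave at the two points halfway between their entrances, after a time close to $\pi/v$. A meeting anywhere on the ring would make the trip last at least $3\pi/2$. So for $v>2/3$ there is no place on the shell where they could have met, yet they come out remembering the conversation. May [11] observed that holography demands this. The theorem supplies a shell that keeps doing it for as long as we like.

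&nbsp;

The proof removes the gates from the bulk, one sparse batch at a time, by handing their work to their neighbours. It uses two lemmas. The first is a many-party form of Speelman's protocol [12]; see also [13]. I include a proof because I need it in an exact, unitary form.

**Lemma 1.** *Let $G$ be a Clifford+T circuit whose inputs are divided among $k$ senders and whose outputs are owed to some receivers. Then $G$ can be performed in one round, as follows. The senders begin with extra qubits in a fixed pure state. Each sender applies a Clifford+T circuit and distributes all its qubits among the receivers, at least one to each. Each receiver applies a Clifford+T circuit to what it gets. The result is exactly $G|\psi\rangle\otimes|J\rangle$, with $|J\rangle$ independent of $\psi$. The size of the protocol is bounded in terms of the size of $G$ and the number of parties.*

*Proof.* To teleport a qubit, a sender rotates it and half of a Bell pair from the Bell basis to the computational basis. Those two qubits join the sender's *record* and are thereafter used only as controls. No correction is sent. Let $\mu_i$ be the value of sender $i$'s record so far.

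First, everyone teleports their input to sender 1. We then maintain the following for each value of the records. After $j$ operations of $G$, sender 1 holds $P|\psi_j\rangle$, where $|\psi_j\rangle$ is the correct intermediate state and $P$ is a Pauli operator determined by the records. All other qubits are in a vector independent of $\psi$.

Sender 1 can apply a Clifford operation directly. For a $T$ gate, put $S=T^2$. Up to a phase,

$$TX^\alpha Z^\beta=S^\alpha X^\alpha Z^\beta\,T .$$

So after applying $T$ we must undo $S^\alpha$, where $\alpha=f(\mu_1,\dots,\mu_k)$ for a known function $f$. If $k=1$, sender 1 does this alone.

Otherwise, for each $i<k$ and each possible value of $(\mu_1,\dots,\mu_i)$, give senders $i$ and $i+1$ an outward Bell pair and a return Bell pair with that label. The senders act as follows.

- Sender 1 teleports the qubit through outward pair $\mu_1$, and takes its end of return pair $\mu_1$ as the new qubit.
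- For every label $\nu$ of length $i-1$, sender $i$, with $1<i<k$, teleports its end of outward pair $\nu$ through outward pair $(\nu,\mu_i)$. It also teleports its end of return pair $(\nu,\mu_i)$ through return pair $\nu$.
- For every label $\nu$ of length $k-1$, sender $k$ applies $S^{-f(\nu,\mu_k)}$ to its end of outward pair $\nu$ and teleports it through return pair $\nu$.

The correctly labelled pairs form one path from sender 1 to sender $k$ and back. Along it the qubit receives $S^{-\alpha}$ and some Paulis determined by the enlarged records. Since $S$ conjugates Paulis to Paulis, the unwanted $S^\alpha$ cancels. The other pairs never touch the data. This completes the induction.

At the end, sender 1 sends each output to its receiver, along with blank workspace. Every sender sends a copy of its record to every receiver and distributes its leftover qubits arbitrarily. The receivers compute $P$ and undo it. Each value of the records now gives $G|\psi\rangle$ times a vector independent of $\psi$, and $|J\rangle$ is the sum of those vectors.

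The selections and corrections need only Clifford gates, Toffoli gates and controlled-$S^{-1}$ gates. All of these are exact Clifford+T circuits. ∎

The second lemma says that wedges are at least as far apart as their regions.

**Lemma 2.** *If $x\in W(A)$ and $x'\in W(A')$, then $d(A,A')\le d(x,x')$. This also holds when either region is a single point $\theta$, with $W(\{\theta\})=\{\theta\}$.*

*Proof.* We may assume that $A$ and $A'$ are disjoint. Their RT geodesics cannot cross, by the usual cut-and-paste argument [14]. If they did, $W(A)\setminus W(A')$ and $W(A')\setminus W(A)$ would be competitors for $A$ and $A'$ with no greater total boundary length. They would have corners, and rounding the corners would shorten them.

The component of $W(A)$ containing $x$ is the hyperbolic convex hull of some arcs of $A$, and likewise for $x'$. Because the geodesics do not cross, these two sets of arcs do not interlace. They therefore lie in disjoint arcs $I$ and $I'$, with endpoints in $A$ and $A'$ respectively, and $x\in W(I)$, $x'\in W(I')$.

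On the hemisphere, the wedge of an arc with midpoint $n$ and half-length $\alpha$ is the cap $d(\cdot,n)\le\alpha$. Hence

$$d(x,x')\ge d(n,n')-\alpha-\alpha'=d(I,I')\ge d(A,A').\qquad∎$$

&nbsp;

Now we can build the shell. From here on, *bounded* means bounded in terms of $v$, $\epsilon$ and $m$ alone.

Two vertices of the bulk circuit are *near* if the ratio of their scales is bounded and their separations in space and time are bounded multiples of either scale. Such a neighbourhood can be covered by boundedly many of the neighbourhoods in rule (c). So only boundedly many vertices are near a given one.

The *slack* of a wire from $p$ to $q$ is

$$s(p,q)=t_q-t_p-d(x_p,x_q).$$

The triangle inequality gives $s(p,r)\ge s(p,q)+s(q,r)$. By (b), every original wire has slack at least $(1-v)\sigma_p/m$.

I will rebuild the circuit in stages. Along the way a vertex may have extra inputs, called *supplies*, and extra outputs, called *scraps*. These come in bundles, which may be shared among several vertices. Each bundle of supplies starts in a fixed pure state, and each bundle of scraps ends in one. Every vertex acts unitarily.

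Each original vertex is its own *anchor*. Each new vertex is anchored to an original one and inherits its scale. Three conditions will hold throughout, with bounds that are enlarged only a bounded number of times.

(A) Each original vertex anchors boundedly many vertices. Each of these lies within a bounded multiple of its scale from its anchor, in space and time, and acts on boundedly many qubits. Each gate has a Clifford+T circuit of bounded size.

(B) Vertices that share a wire or a bundle have near anchors.

(C) Every wire has slack at least $c$ times the scale of either end, with $1/c$ bounded. The only exceptions are wires among a gate and its own sources and sinks, which I introduce next.

&nbsp;

*The first step is to attach probes.*

For each qubit whose first vertex is $p$, add an *entry* vertex on the ring at $(t_p-2\sigma_p,\bar x_p)$, wired to $p$. For each qubit whose last vertex is $p$, add an *exit* vertex at $(t_p+2\sigma_p,\bar x_p)$. These wires have slack at least $\sigma_p$. Every gate now has a parent and a child.

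Let $M=\lceil4\pi/\epsilon\rceil$. For each gate $p$, cut the ring into $M$ closed cells that subtend equal angles at $x_p$, with the antipode of $\bar x_p$ in the middle of a cell. The endpoints of the cells have $|\varphi|\le\pi-\pi/M$. By (1), their distance from $\bar x_p$ is at most

$$2\tan(\sigma_p/2)\cot(\pi/2M)\le M\sigma_p.\tag{2}$$

Let $\mathcal A_p$ be the set of unions of cells that contain some region whose wedge contains $x_p$. It has at most $2^M$ members.

For each qubit $e$ leaving $p$, each $A\in\mathcal A_p$ and each $P\in\{X,Z\}$, add one *probe* qubit. It starts as a supply $|0\rangle$ at a new vertex called its *source*. It passes through $p$, where it controls the application of $P$ to $e$ after the original circuit of $p$. It ends as a scrap $|0\rangle$ at a new vertex called its *sink*. For now, the source and sink sit at the event $p$.

Left alone, the probes do nothing. Their purpose is this identity:

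$$\textit{Flipping a probe at its source and again at its sink applies }P\textit{ to }e.\tag{3}$$

&nbsp;

*The second step is to empty the bulk.*

Put $K=4/(1-v)$. During this step I maintain one more condition.

(D) A wire joining two gates has speed at most $v$, and lasts at most $K$ times the smaller of their scales.

This holds initially by (b), since $\sigma$ changes by no more than the distance travelled.

Say that two gates *conflict* if their separations in space and time are both at most $K$ times the smaller scale. Conflicting gates are near, so the conflict graph has bounded degree. Colour it properly with a bounded number of colours. We remove one colour in each round. By (D), no wire joins two gates removed in the same round.

To remove a gate $g$, first give its supplies to one of its parents, to be passed along as ordinary inputs. Give its scraps to one of its children in the same way. Then apply Lemma 1 to the circuit of $g$, with its parents as senders and its children as receivers.

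Each parent does its new work after its existing circuit, and each child does its new work before its existing circuit. The extra qubits of the lemma form a new bundle of supplies held by the parents. The state $|J\rangle$ is a new bundle of scraps held by the children. Every parent is now wired to every child, so each remaining gate still has a parent and a child.

Conditions (A) and (B) survive the round, because each vertex has boundedly many neighbours and receives a bounded amount of work from each. Condition (C) survives because a new wire has at least the combined slack of two old ones. If both old wires were exceptions, the new one runs from a source of $g$ to a sink of $g$ and is again an exception.

A new wire between gates $u$ and $w$ joins two old wires between gates, so its speed is at most $v$. However, its duration $\Delta$ may violate (D). Suppose that $\sigma_u\le\sigma_w$ and $\Delta>K\sigma_u$. Then the wire has enough slack to visit the ring. Insert an identity vertex $r$, a *relay*, at $(t_u+2\sigma_u,\bar x_u)$, anchored to $u$. We have

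$$s(u,r)\ge\sigma_u,\qquad s(r,w)\ge(1-v)\Delta-3\sigma_u\ge\sigma_u.\tag{4}$$

If $\sigma_w<\sigma_u$, put the relay at $(t_w-2\sigma_w,\bar x_w)$ instead. Relays are never removed and do not count as gates. So (D) is restored, and (A)–(C) still hold.

The relays are what make the construction uniform. They keep the surviving gates from acquiring distant neighbours, so one colouring serves for every round. The number of rounds is therefore independent of $\ell$ and $t_*$.

After the last round there are no gates. Lemma 1 is an operator identity, so the network still computes the original map, whatever operators are inserted at the ports. Identity (3) also still holds.

Notice that a source is never a child and a sink is never a parent. Hence *sources hold no scraps, and sinks hold no supplies.*

&nbsp;

*The third step is to move the sources and sinks to the ring.*

For a source or sink $u$, let $A_u$ be the union of cells assigned to its probe. Every other vertex is already on the ring, and for it we put $A_u=\{x_u\}$. For any wire from $u$ to $w$, Lemma 2 gives points $\theta\in A_u$ and $\theta'\in A_w$ with

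$$d(\theta,\theta')=d(A_u,A_w)\le d(x_u,x_w).\tag{5}$$

These points can be chosen close to the anchors. If the two sets are disjoint, their nearest points are endpoints. If they intersect, take $\theta=\theta'$ to be an endpoint of the intersection, or any cell endpoint if the intersection is the whole ring. By (2), (A) and (B), both points then lie within a bounded multiple of the scale from either anchor.

If $u$ is a source, route the wire through an identity vertex at $(t_u,\theta)$. If $w$ is a sink, route it through one at $(t_w,\theta')$. Call these vertices *checkpoints*, and give each the anchor of its source or sink. By (5), no slack is lost. If $u$ and $w$ belong to the same gate, then $\theta=\theta'$ and one checkpoint serves for both.

Now move each source anchored at $p$ to $(t_p-C_1\sigma_p,\bar x_p)$, and each sink to $(t_p+C_1\sigma_p,\bar x_p)$. A sufficiently large bounded $C_1$ gives their wires to and from the checkpoints slack at least $\sigma_p$.

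Next we account for the bundles. For a bundle of supplies, let $p$ be the anchor of one of its holders. Add a vertex at $(t_p-C_2\sigma_p,\bar x_p)$ that prepares the bundle unitarily from blank qubits $|0\rangle$ and sends out its pieces. For a bundle of scraps, similarly add a vertex at $(t_p+C_2\sigma_p,\bar x_p)$ that collects the bundle and unitarily returns it to blanks. By (A) and (B), a bounded $C_2$ gives all these wires slack at least $\sigma_p$.

Everything is now on the ring. Conditions (A)–(C) hold with no exceptions, and every wire lasts a bounded multiple of its scale. No preparing vertex feeds a sink, and no source feeds a collecting vertex. So we have the following.

(E) For a probe with gate $p$ and set $A$, every qubit that leaves its source, and every qubit that enters its sink, passes a checkpoint in $A$ at time $t_p$.

&nbsp;

*The fourth step is to fit the network onto a lattice.*

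There are about $\log(1/\ell)$ octaves of scale, and we must keep them from piling up on one site. Choose $\eta\le\epsilon/8$ with $5\eta<c$ and $1/\eta$ bounded. Let $N$ be the power of two for which $\eta\ell/2<a\le\eta\ell$.

The *level* of a vertex of scale $\sigma$ is the largest $j\ge0$ with $2^ja\le\eta\sigma$. For every level that occurs, $2^{j+1}$ divides $N$. Say that a residue modulo $N$ has level $j$ if it is congruent to $2^j$ modulo $2^{j+1}$. No residue has two levels.

Label the sites by $n$ and the steps by $i$. The right-moving and left-moving null lines are labelled by $n-i$ and $n+i$ modulo $N$. Thus sites and null lines have levels too.

Move each vertex to the nearest site of its own level, and delay it to the first step at or after its time. A qubit going from $u$ to $w$ rests at the site of $u$ until a null line of $u$'s level passes, headed the short way toward $w$. It rides that line to the site of $w$ and rests there until $w$ acts.

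The two displacements cost at most $\eta\sigma_u+\eta\sigma_w$. The wait costs at most $2\eta\sigma_u$, and the delay at most $a\le\eta\sigma_u$. The total is less than the slack, so the qubit arrives in time.

Consider the qubits in one bank of one site at one step. Each belongs to a wire with an end whose level is that of the site, or of the null line. These ends all have the same scale to within a factor of two. They all lie within a bounded multiple of that scale from the given event. By (A) and (c), there are boundedly many of them.

A bounded $Q$ therefore suffices. Qubits that carry no wire are blank. The on-site unitaries apply the circuits of the vertices and swap qubits between the banks. This is our shell.

&nbsp;

*The last step is to check the three statements.*

Start the shell blank at an early time. Swap in the input qubits at the entries, all of which act before $t=0$. Swap out the outputs at the exits, all of which act after $t_*$. Between $0$ and $t_*$ the shell is a closed system.

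Let $E_t$ be the isometry from the inputs to the shell at time $t$, and let $L_t$ be the isometry that runs the rest of the way. Split the bulk circuit at the same time as $U_{>t}U_{\le t}$. Define

$$V_t=E_t\,U_{\le t}^\dagger .$$

The whole run reproduces the bulk circuit and leaves the shell blank, so

$$L_tV_t=U_{>t}\otimes|{\rm blank}\rangle.\tag{6}$$

Insert arbitrary operators at the ports with times in $(t,t']$, and mark the resulting evolutions with a prime. The whole run still reproduces the bulk circuit. Together with (6), this gives

$$L_{t'}\,U'_{\rm shell}(t',t)\,V_t=U_{>t'}\,U'_{\rm bulk}(t',t)\otimes|{\rm blank}\rangle=L_{t'}\,V_{t'}\,U'_{\rm bulk}(t',t).$$

Cancel the isometry $L_{t'}$. Each port was displaced by at most $\eta\ell$, so statements 1 and 2 follow.

For statement 3 it is enough to treat $P=X$ and $P=Z$ on one covered qubit $e$. Sums and products of representatives represent the corresponding sums and products.

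Let $p$ be the vertex that $e$ last visited, and let $t_1\le t$ be the first step at or after $t_p$. Let $A_0$ be a region witnessing that $R$ covers $x_p$.

Suppose that $p$ is a gate. Let $A$ be the union of the cells that meet $A_0$. Then $A\in\mathcal A_p$, and $A$ lies within angle $\epsilon/2$ of $A_0$. Take the probe belonging to $(e,A,P)$.

The flip at its source, conjugated by the remaining work of the source, is an operator on the qubits that leave the source. The flip at its sink, conjugated back through the earlier work of the sink, is an operator on the qubits that enter the sink. No other vertex acts on these qubits between the source or sink and their checkpoints.

By (E), at time $t_1$ all these qubits are within $\eta\sigma_p$ of $A$. So the two flips together are equivalent to one operator at time $t_1$, supported within $\eta\sigma_p$ of $A$. By (3), inserting it has the same effect on the whole run as applying $P$ to $e$.

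If instead $p$ is a port, then $x_p\in A_0$. Applying $P$ at the port is already such an operator, with $A=A_0$.

In either case, evolve this operator from $t_1$ to $t$ with the shell's dynamics, and call the result $\tilde P$. By (b), its support grows by at most $\epsilon\sigma_p/8$. It therefore lies within distance $\epsilon\sigma_p/4$ of $A$, hence within angle $\epsilon/2$ of $A$, and hence within angle $\epsilon$ of $A_0$. So $\tilde P$ is supported in $R$. Finally,

$$L_t\tilde PV_t=U_{>t}P\otimes|{\rm blank}\rangle=L_tV_tP .$$

Cancelling $L_t$ gives $\tilde PV_t=V_tP$. This proves the theorem. ∎

&nbsp;

You may object that locality-preserving operations on holographic stabilizer codes can implement only Clifford gates [15]. There is no conflict, because $V_t$ need not be a stabilizer code and it changes with time.

You may also object that such a shell ought to make non-local computation cheap [6, 8]. That question concerns the growth of $C$ with $m$, about which the theorem says nothing useful. My constant is computable but enormous. Each $T$ gate in Lemma 1 can exponentiate the size of the protocol, and the lemma is applied again in every round. What has been eliminated is all dependence on the cutoff and the running time.

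There are other limits. The shell is driven, whereas the Hamiltonians of [4, 5] are independent of time, and it is not a conformal field theory. I have proved reconstruction in RT wedges, but not the RT formula for entropies. The metric is fixed and has no horizons, so the wormhole experiments of [1] are not covered.

Nor does the theorem prove GR=QM. It holds for arbitrary bulk laws, as does the duality of [4]. Thus exact local dynamics, matching light cones and wedge reconstruction, even taken together, cannot certify that a laboratory bulk obeys Einstein's equations. The theorem does establish the part of Susskind's picture in which an observer passes from the laboratory into an encoded bulk, lives there by the bulk's own causal rules, and comes back.

With good wishes to you all.

## P.S.

Susskind's shell was a sphere. The theorem extends to AdS$_{D+1}$ for any $D>2$, with $N\le C/\ell^{D-1}$ and $Q\le C(1+\log(1/\ell))$. Here $C$ also depends on $D$, and a step may exchange qubits between any sites at most $a$ apart. The bulk is now a $D$-dimensional hemisphere, and regions are those with a well-defined RT surface. The dimension entered the proof in only three places.

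The first is Lemma 2. In its place use the known result that, under the null curvature condition, spacelike separated boundary regions have spacelike separated entanglement wedges [16, 17]. Apply it to $A$ at time $0$ and $A'$ at any time $s$ with $0\le s<d(A,A')$. It gives $d(x,x')\ge s$. A single point is treated as a limit of small caps.

The second is the choice of cells. Equation (1) now relates polar angles about $\bar x$, and a length $s$ still subtends at most $2s/\sigma$. Take one cell to be a cap of angular diameter $\epsilon/2$, as seen from $x$, around the antipode of $\bar x$. Tile the rest with boundedly many cells of no greater angular diameter. All cell boundaries then lie within a bounded multiple of $\sigma$ from $\bar x$. The points in (5) can be chosen as before, with boundary points in place of endpoints.

The third is the routing. After the third step, every wire has slack at least $c\sigma$ and lasts a bounded multiple of $\sigma$. Take $a=\eta\ell$ with $\eta$ small, and round the times to steps. Every wire then has speed at most $1-\gamma$, with $1/\gamma$ bounded.

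Choose the sites to be a maximal $\gamma a/2$-separated set, and give each site one bank for each site within distance $a$. Let each qubit follow its geodesic, occupying the nearest site at every step. Its hops are then no longer than $a$. Each site holds boundedly many qubits from each octave of scale, which gives the stated $Q$.

## Acknowledgements

The question comes from [1], and its connection with non-local computation from [11]. Removing gates by teleportation is Dolev's idea [9], and the exact gadget in Lemma 1 follows Speelman [12]. Passing a quantum system through each pair of causally connected regions, as the checkpoints do, follows Hayden and May [18]. My additions are the relays and colouring that bound the cost, the probes that turn a simulation into a code, and the lattice routing.

[^1]: Rule (b) contains the gravitational redshift, since bulk clocks tick at intervals proportional to $\sigma$. Longer wires can be subdivided by identity gates. Clifford+T is universal, so other gates can be approximated to any fixed accuracy by increasing $m$. The theorem is exact for the resulting circuit.

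[^2]: To perform the shift, swap each right-moving bank with the left-moving bank of the next site, and then swap the two moving banks at each site. The shell is thus a nearest-neighbour circuit. It can be generated by a piecewise constant Hamiltonian whose terms have bounded norm in lattice units.
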